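\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\M}{\overline{\operatorname{M}}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gromov-Witten cycles from incidence varieties]{Gromov-Witten cycles on $\M_{0,n}$ from universal incidence varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the two main results of Belkale and Gibney on the cycles that the Gromov-Witten theory of a homogeneous space $X$ defines on $\M_{0,n}$. The cycles are shown to be rationally strongly basepoint free by exhibiting the family in which they move. For $X$ a projective space, the divisors are identified with level one conformal blocks divisors in type A by means of a single determinant, without computing either class. The Gromov-Witten loci are found to be the zero sets of sections given by decomposable tensors.
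\end{abstract}

\maketitle

\section*{introduction and background}

A pointed rational curve may or may not admit a map of given degree to $X=G/P$ that takes its marked points into given Schubert varieties. The curves that do support a cycle on $\M_{0,n}$, called a Gromov-Witten (GW) cycle. Belkale and Gibney proved that these cycles are rationally strongly basepoint free \cite[Proposition 1.4]{BG}, and that the GW divisors of $\PP^r$ are numerically equivalent to conformal blocks divisors for $\sL_{r+1}$ at level one \cite[Proposition 3.1]{BG}.\footnote{Numbers refer to the 2018 preprint. Proposition 3.1 is Theorem 3.1 of the published version.} Here both statements are proved in full, as Propositions \ref{Strong} and \ref{Identity}, by letting the curve and the Schubert varieties vary at the same time.

The main simplification is in the proof of the identity, and the idea is as follows. A map $\PP^1\to\PP^r$ of degree $d$ has $(r+1)(d+1)$ coefficients. For a GW divisor, the Schubert conditions are exactly $(r+1)(d+1)$ linear equations in these coefficients, so a map can exist only if a determinant vanishes. Column operations show that this determinant is the conformal block (Lemma \ref{Determinant}). It remains to see that nothing extra happens at the boundary of $\M_{0,n}$. This is automatic once the Schubert conditions vary, since the GW locus is then irreducible and the conformal blocks bundle is globally generated.

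\begin{remark}
The study of GW loci with both kinds of data varying is suggested, and left aside, in \cite[Remark 0.1]{BG}. For a fixed curve, classes of enumerative divisors in spaces of flags are computed in \cite{BK,B2}, and equation \eqref{ClassZ} is an easy calculation of the same kind. Invariants are built from Schubert problems by determinants in \cite{B1}. We claim no novelty for the formula in Lemma \ref{Determinant}, which is a form of the free fermion description of level one blocks. See \cite{RV} for related formulas, and \cite{G} for the connection with points on rational normal curves. Our contribution is the argument that deduces the identity on $\M_{0,n}$ from this formula.
\end{remark}

\subsection{Methods for proving the two results}
The proof of the identity in \cite{BG}, which is the only earlier one we know for all $d$, has three parts:
\begin{enumerate}
\item a reduction to $n=4$, by intersecting with F-curves and factorizing the divisor classes of both theories;
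\item Fakhruddin's formula for four-point degrees, which is obtained in \cite{Fakh} from residues of the KZ connection;
\item a matching calculation of four-point GW numbers, separately in degrees $0$, $1$ and $2$, using Schubert calculus on $\op{Gr}(2,r+1)$ and a count of conditions on planes.
\end{enumerate}
The later work \cite{CGHKLX}, on maps of degree one to Grassmannians, also goes through $n=4$. None of (1)--(3) is used here, and there is no division into cases. Like \cite{BG}, we use the small quantum cohomology of $\PP^r$ and the fact that the bundle has rank one. All the inputs are listed in Section \ref{Ingredients}.

For basepoint freeness the gain is more modest. As in \cite{BG}, the point is that the space of stable maps is flat over $\M_{0,n}$. We obtain this by adding marked points, in place of estimating the dimensions of degenerate fibers. The required family is then the one in the proof of Kleiman's transversality theorem \cite{Kl}, so the results of \cite{FL} on pullbacks and pushforwards are not needed.

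\subsection{Gromov-Witten theory preliminaries}
We work over $\CC$, with $n\ge 3$, $G$ connected and semisimple, and $X=G/P$. Let $K=\M_{0,n}(X,\beta)$ be the coarse space of the stack $\cM_{0,n}(X,\beta)$ of stable maps of class $\beta$. By \cite[Theorems 1 and 2]{FP} it is normal and projective, of pure dimension $n-3+\dim X+c_1(T_X)\cdot\beta$. Evaluation at the marked points and stabilization of the domain give morphisms
$$\op{ev}=(\op{ev}_1,\dots,\op{ev}_n):K\to X^n,\qquad \eta:K\to\M_{0,n}.$$

\begin{definition}
Let $\alpha_i$ be the class of a Schubert variety $\Omega_i\subseteq X$ of codimension $|\alpha_i|$, for $1\le i\le n$, and let $c\ge0$. The codimension $c$ cycle condition on $(X,\beta,\vec\alpha)$ is the equation $\sum_i|\alpha_i|=c+c_1(T_X)\cdot\beta+\dim X$. When it holds, the GW cycle is
$$I^{c,X}_{\beta,\vec\alpha}=\eta_*\Bigl(\prod_{i=1}^n\op{ev}_i^*\alpha_i\cap[K]\Bigr)\in A^c(\M_{0,n}).$$
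\end{definition}

Chow groups have integer coefficients. For $X=\PP^r$, with hyperplane class $H$, we write $\vec m=(m_1,\dots,m_n)$ in place of $(H^{m_1},\dots,H^{m_n})$.

\section{Basepoint freeness of GW cycles}\label{SectionStrong}
In this section we recall the definition of \cite{BG}, which is adapted from \cite{FL}, and verify it directly in Proposition \ref{Strong}.

\begin{definition}\label{SBPF}
Let $M$ be a projective variety. A class $\alpha\in A^c(M)$ is rationally strongly basepoint free if there exist an equidimensional quasi-projective scheme $U$, a nonempty open subset $W$ of an affine space, and morphisms $s:U\to M$ and $p:U\to W$, such that:
\begin{enumerate}
\item[(a)] $s$ is flat;
\item[(b)] $p$ is proper of relative dimension $\dim M-c$, and maps every component of $U$ onto $W$;
\item[(c)] $\alpha=(s|_F)_*[F]$ for a general fiber $F$ of $p$.
\end{enumerate}
The zero class is included by allowing $U$ to be empty.
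\end{definition}

For $c>0$ such a class has no base points. Indeed, for $x\in M$ we have $\dim s^{-1}(x)\le\dim W-c$, so a general fiber of $p$ misses $s^{-1}(x)$.

\begin{proposition}\label{Strong}
If $X=G/P$ and $(X,\beta,\vec\alpha)$ satisfies the codimension $c$ cycle condition, then $I^{c,X}_{\beta,\vec\alpha}$ is rationally strongly basepoint free on $\M_{0,n}$.
\end{proposition}

The proof needs one lemma. Its statement is part of \cite[Lemma 1.5]{BG}, from which we keep the final passage to the coarse space. The device of adding points is the one Behrend uses for prestable curves in \cite[Proposition 3]{Beh}.

\begin{lemma}\label{Flat}
The morphism $\eta:K\to\M_{0,n}$ is flat.
\end{lemma}

\begin{proof}(of Lemma \ref{Flat})
Given a point of $\cM_{0,n}(X,\beta)$, mark $k$ more points on its domain so as to make the domain a stable curve. This lifts the point to the open substack $S\subseteq\cM_{0,n+k}(X,\beta)$ of maps with stable pointed domain. Consider the commutative square
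$$\begin{array}{ccc}
S&\longrightarrow&\M_{0,n+k}\\
\downarrow&&\downarrow\\
\cM_{0,n}(X,\beta)&\longrightarrow&\M_{0,n}.
\end{array}$$
The vertical arrows are flat, because the map forgetting one point is the universal curve \cite[Corollary 4.6]{BM}. The top arrow is smooth. Indeed, $S$ parametrizes maps $f:C\to X$ from fibers of the universal curve over $\M_{0,n+k}$, and the obstructions to extending $f$ along a deformation of $C$ lie in $H^1(C,f^*T_X)$. This group is zero, since $f^*T_X$ is a quotient of a trivial bundle on the curve $C$, and $H^1(C,\OO_C)=0$. So $S\to\M_{0,n}$ is flat, and by flat descent the bottom arrow is flat at the given point.

\'Etale locally on $K$, the stack is $[\op{Spec}R/\Gamma]$ with $\Gamma$ finite, and $K$ is $\op{Spec}R^\Gamma$. We have shown that $R$ is flat over $\M_{0,n}$, and hence so is its direct summand $R^\Gamma$.
\end{proof}

\begin{proof}(of Proposition \ref{Strong})
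Put $\Omega=\prod_i\Omega_i$. The action map $G^n\times\Omega\to X^n$ is flat, since it is generically flat and equivariant, and $G^n$ is transitive on $X^n$. Form the fiber product
$$U=K\times_{X^n}(G^n\times\Omega).$$
This is quasi-projective and flat over $K$, of pure dimension
$$\dim K+\dim G^n-\textstyle\sum_i|\alpha_i|=\dim G^n+n-3-c.$$
By Lemma \ref{Flat}, the composite $s:U\to K\to\M_{0,n}$ is flat. The projection $p:U\to G^n$ is proper, and its fiber over $g$ is $\op{ev}^{-1}(g\Omega)$. As $G^n$ is rational, it has a dense open subset $W$, isomorphic to an open subset of an affine space, over which $p$ is flat. Replacing $U$ by $p^{-1}(W)$ gives (a) and (b) of Definition \ref{SBPF}.

For (c), apply Kleiman's theorem \cite[Theorem 2]{Kl} to the smooth and singular loci of $K$ and $\Omega$. For general $g$, it shows that $\op{ev}^{-1}(g\Omega)$ has the expected dimension, and that at each of its generic points it is a transverse preimage, with $K$ and $g\Omega$ smooth there. Its cycle therefore represents $\op{ev}^*[\Omega]\cap[K]$, whose pushforward is $I^{c,X}_{\beta,\vec\alpha}$.
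\end{proof}

\section{Projective space and conformal blocks}
Here we take $X=\PP^r$ with $r\ge1$. Standard facts are collected in Section \ref{Ingredients}, the determinant is studied in Section \ref{SectionDet}, and Proposition \ref{Identity} is proved in Section \ref{SectionProof}. Nothing from Section \ref{SectionStrong} is used.

Let $V$ be the space of linear forms on $\PP^r$, with basis $x_0,\dots,x_r$. For $0\le m\le r$, the irreducible representation of $\sL_{r+1}=\sL(V)$ with highest weight $\omega_m$ is $\bigwedge^mV$, where $\omega_0=0$. Given $m_1,\dots,m_n\in\{0,\dots,r\}$, set
$$\textstyle\Lambda=\bigotimes_{i=1}^n\bigwedge^{m_i}V,\qquad \VV=\VV(\sL_{r+1},\{\omega_{m_1},\dots,\omega_{m_n}\},1),$$
the latter being the conformal blocks bundle (of coinvariants) on $\M_{0,n}$. The space $\Lambda$ is spanned by the \emph{decomposable tensors}
\begin{equation}\label{Decomposable}
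\textstyle u=\bigotimes_{i=1}^n(v_{i,1}\wedge\dots\wedge v_{i,m_i}),\qquad v_{i,a}\in V.
\end{equation}
There is a natural map $\Lambda\otimes\OO\to\VV$, so each $u$ gives a section of $\VV$. If $u\neq0$, the forms $v_{i,1},\dots,v_{i,m_i}$ cut out a linear space $L_i\subseteq\PP^r$ of codimension $m_i$.

\begin{proposition}\label{Identity}
If $\sum_im_i=(r+1)(d+1)$ with $d\ge0$, then
$$I^{1,\PP^r}_{d,\vec m}=c_1(\VV)\in\op{Pic}(\M_{0,n}).$$
Moreover, the section of $\VV$ given by a nonzero decomposable tensor $u$ vanishes exactly at the points $\eta(f)$, where $f$ is a stable map of degree $d$ with $f(p_i)\in L_i$ for all $i$.
\end{proposition}

We assume $\sum_im_i=(r+1)(d+1)$ from now on.

\subsection{Ingredients for the proof}\label{Ingredients}
We use two facts from each theory.
\begin{enumerate}
\item[(CB1)] The natural map $\Lambda\otimes\OO\to\VV$ is surjective on $\M_{0,n}$, and $\VV$ has rank one \cite[proof of Lemma 2.5, and Section 5.2]{Fakh}.
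\item[(CB2)] Let $x=(\PP^1,z_1,\dots,z_n)$, with the $z_i\in\CC$ distinct. Let $e\in\sL(V)$ be the highest root vector, sending $x_r$ to $x_0$ and the other $x_j$ to $0$. Put $T=\sum_iz_ie^{(i)}$, where $e^{(i)}$ is $e$ acting on the $i$th factor of $\Lambda$. Then a linear form on $\Lambda$ factors through the fiber $\VV|_x$ if and only if it is $\sL(V)$-invariant and vanishes on $T^2\Lambda$ (\cite{FSV}, \cite[Proposition 4.1]{Bea}).
\item[(GW1)] The space $K=\M_{0,n}(\PP^r,d)$ is an irreducible variety, of dimension $\dim\M_{0,n}+(r+1)(d+1)-1$. The maps with smooth domain form a dense open subset \cite{FP}.
\item[(GW2)] If $0\le a_i\le r$ and $\sum_ia_i=(r+1)(d+1)-1$, then $I^{0,\PP^r}_{d,\vec a}=[\M_{0,n}]$. Indeed, the multiplicity of $[\M_{0,n}]$ is the coefficient of $q^dH^r$ in $H^{a_1}\star\dots\star H^{a_n}$, computed in $QH^*(\PP^r)=\mathbb{Z}[H,q]/(H^{r+1}-q)$ \cite[Section 10]{FP}.
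\end{enumerate}

\subsection{The conformal block is a determinant}\label{SectionDet}
Fix $x=(\PP^1,z_1,\dots,z_n)$ as in (CB2), and write $v(j)$ for the coefficient of $x_j$ in $v\in V$. To vectors $v_{i,a}$ as in \eqref{Decomposable}, attach the square matrix
\begin{equation}\label{Matrix}
\Bigl(v_{i,a}(j)\,z_i^k\Bigr),\quad\text{with rows } (i,a) \text{ and columns } (j,k),\quad 0\le j\le r,\ \ 0\le k\le d.
\end{equation}
Its rows are the vectors $v_{i,a}\otimes(1,z_i,\dots,z_i^d)\in V\otimes\CC^{d+1}$. The determinant is multilinear in the $v_{i,a}$, and alternating in $v_{i,1},\dots,v_{i,m_i}$ for each $i$. It therefore defines a linear form $\Delta:\Lambda\to\CC$.

\begin{lemma}\label{Determinant}
The form $\Delta$ induces an isomorphism $\VV|_x\to\CC$.
\end{lemma}

\begin{proof}
The form is invariant, since $\op{SL}(V)$ acts on $V\otimes\CC^{d+1}$ with determinant one.

Let $C_{j,k}$ denote the columns of \eqref{Matrix}, and define one more column vector $C_{r,d+1}$ by the same formula. The operator $\exp(tT)$ replaces each $v_{i,a}$ by $v_{i,a}+tz_iv_{i,a}(r)x_0$. So it adds $tC_{r,k+1}$ to $C_{0,k}$ for $0\le k\le d$, and leaves the other columns alone. For $k<d$ these are elementary column operations. After undoing them, $t$ appears only in the column $C_{0,d}+tC_{r,d+1}$. Hence $\Delta(\exp(tT)u)$ has degree at most one in $t$, which gives $\Delta(T^2u)=0$. By (CB2), $\Delta$ factors through the line $\VV|_x$.

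To see that $\Delta\ne0$, write out the list $x_0,\dots,x_r$ a total of $d+1$ times, and cut the result into consecutive segments of lengths $m_1,\dots,m_n$. Take the $i$th segment for $v_{i,1},\dots,v_{i,m_i}$. As $m_i\le r$, each $x_j$ lies in $d+1$ different segments. Up to the order of its rows, \eqref{Matrix} is then block diagonal, with $r+1$ nonsingular Vandermonde blocks.
\end{proof}

\subsection{Proof of Proposition \ref{Identity}}\label{SectionProof}
Let $M=\M_{0,n}$, and let $Y=\prod_i\op{Gr}(m_i,V)$ be the variety of tuples $(L_1,\dots,L_n)$. Denote by $\mathcal{A}_i\subseteq V\otimes\OO_Y$ the tautological bundle of linear forms vanishing on $L_i$, and put
$$h_i=c_1(\mathcal{A}_i^*),\qquad h=h_1+\dots+h_n.$$
The $h_i$ with $m_i>0$ are a basis of $\op{Pic}(Y)$, and the others are zero. So $h$ is nonzero and is not divisible by any integer greater than one. We define two divisors on the smooth variety $M\times Y$ and show that they are equal. Pullbacks from the factors are omitted from the notation.

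\subsubsection{The conformal blocks divisor $\Theta$}
The line bundle $\bigotimes_i\det\mathcal{A}_i$ is a subbundle of $\Lambda\otimes\OO_Y$, and its fibers are the lines spanned by decomposable tensors. Let $\Theta\subset M\times Y$ be the zero scheme of the map of line bundles
$$\textstyle\bigotimes_i\det\mathcal{A}_i\longrightarrow\Lambda\otimes\OO\longrightarrow\VV.$$
Decomposable tensors span $\Lambda$, so by (CB1) \emph{no fiber $\{x\}\times Y$ is contained in $\Theta$}. In particular $\Theta$ is a divisor, and
\begin{equation}\label{ClassTheta}
[\Theta]=c_1(\VV)+h.
\end{equation}

\subsubsection{The GW divisor $Z$}
Let
$$U=\{(f,L_1,\dots,L_n)\in K\times Y\ :\ f(p_i)\in L_i\text{ for all }i\}$$
be the zero scheme of the evaluation section of $\bigoplus_i\mathcal{A}_i^*\otimes\op{ev}_i^*\OO(1)$. Over $K$ it is a product of Grassmann bundles, with fiber $\prod_i\op{Gr}(m_i,r)$. By (GW1), $U$ is thus an irreducible variety, of codimension $\sum_im_i$ in $K\times Y$ and of dimension $\dim(M\times Y)-1$. Its class is the top Chern class
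$$[U]=\prod_{i=1}^n\ \sum_{j=0}^{m_i}\op{ev}_i^*H^{m_i-j}\,c_j(\mathcal{A}_i^*)\cap[K\times Y].$$
Define $Z$ to be the pushforward of the cycle $U$ by $\eta\times\op{id}_Y$. To find its class, expand the product and use the projection formula. A term whose factor from $Y$ has codimension $b$ pushes forward to the product of that factor with a class of codimension $1-b$ on $M$. The terms with $b\ge2$ therefore give zero. The term with $b=0$ gives $I^{1,\PP^r}_{d,\vec m}$. There is one term with $b=1$ for each $i$ with $m_i>0$, and it gives $h_i$ by (GW2). Hence
\begin{equation}\label{ClassZ}
[Z]=I^{1,\PP^r}_{d,\vec m}+h.
\end{equation}
By definition, $Z$ is a nonnegative integer multiple of the image of $U$, which is irreducible. As $[Z]$ restricts to the nonzero indivisible class $h$ on $\{x\}\times Y$, that integer is one. So \emph{$Z$ is a prime divisor, equal to the image of $U$}.

\subsubsection{$Z$ is contained in $\Theta$}
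The points of $U$ with smooth domain are dense, so it suffices to show that these map into $\Theta$. At such a point, choose a coordinate $z$ on $\PP^1$ in which the marked points $z_i$ are finite. Write $f=(f_0:\dots:f_r)$ with $f_j=\sum_{k=0}^db_{j,k}z^k$, and choose equations $v_{i,1},\dots,v_{i,m_i}$ for $L_i$. The conditions $f(z_i)\in L_i$ read
$$\sum_{j,k}v_{i,a}(j)\,z_i^k\,b_{j,k}=0\qquad\text{for all }(i,a).$$
So the nonzero vector $(b_{j,k})$ is in the kernel of \eqref{Matrix}, and $\Delta(u)=0$. By Lemma \ref{Determinant}, $u$ maps to zero in $\VV|_{\eta(f)}$, as required.

\subsubsection{$Z$ is equal to $\Theta$}
Since $Z$ is prime and lies in $\Theta$, the divisor $E=\Theta-Z$ is effective. By \eqref{ClassTheta} and \eqref{ClassZ}, $\OO(E)$ is trivial on every fiber $\{x\}\times Y$, so the section defining $E$ is constant on it. The constant is nonzero, because $\Theta$ does not contain the fiber. Thus $E$ meets no fiber, and $Z=\Theta$.

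Now restrict \eqref{ClassTheta} and \eqref{ClassZ} to $M\times\{y\}$, for any $y\in Y$, to get $I^{1,\PP^r}_{d,\vec m}=c_1(\VV)$. The second assertion of the proposition says that $\Theta$ and the image of $U$ meet $M\times\{y\}$ in the same set, which holds because $Z=\Theta$. \qed

\section{A related question}
For any $X=G/P$ and data satisfying the codimension one cycle condition, varying the Schubert varieties gives an effective divisor $Z$ on $\M_{0,n}\times(G/B)^n$. When is $Z$ cut out, as above, by a conformal blocks bundle of rank one for $G$? Our argument uses that the codimension zero numbers of $\PP^r$ are all equal to one, which fails for most $X$. In particular, we make no claim about the conjecture for Grassmannians and critical level bundles studied in \cite{CGHKLX}.

\end{document}
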